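\documentclass{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\e}[2]{$#1\times10^{-#2}$}

\title{\bf Stronger bounds on $R$-parity-violating $\lambda\lambda''$
combinations from two-body nucleon decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small We compute the two-body nucleon decays induced by the 54 products
$\lambda_{ikk}\lambda''_{ajl}$ of $R$-parity-violating couplings, taking one
pair at a time to be present at the unification scale. Lepton--chargino mixing
lets four of the heavy-flavor $\lambda''$ couplings act without a quark loop.
For superpartner masses of 1~TeV, $\tan\beta=10$ and $\mu<0$, the bounds on the
48 products with a heavy quark index improve by between about one and nine
orders of magnitude. For example,
$|\lambda_{133}\lambda''_{113}|\lesssim2\times10^{-19}$.}
\end{abstract}

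\paragraph*{1. }
We consider the minimal supersymmetric standard model (MSSM) with the
superpotential $W_0+W'$, where
\begin{align}
W_0&=f_e^k\,H_d\cdot L_k\,E^c_k+f_d^j\,H_d\cdot Q_j\,D^c_j
+f_u^aV_{aj}\,Q_j\cdot H_u\,U^c_a+\mu\,H_u\cdot H_d\,,\\
W'&=\tfrac12\lambda_{ink}\,L_i\cdot L_n\,E^c_k
+\tfrac12\lambda''_{ajl}\,U^c_aD^c_jD^c_l\,.
\end{align}
Here $A\cdot B=A^1B^2-A^2B^1$, $V$ is the Cabibbo--Kobayashi--Maskawa (CKM)
matrix and $Q_j=(V^*_{aj}u_a,d_j)$. The Higgs vacuum expectation values (vevs)
are $v_u=vs_\beta$ and $v_d=vc_\beta$, with $v=174$~GeV. The signs of the soft
terms and gaugino couplings are those of Ref.~\cite{primer}.

Both terms of $W'$ break $R$-parity. The first violates lepton number $L$ and
the second baryon number $B$, so that together they make nucleons decay. Each
contains nine independent couplings. Six of the $\lambda$'s have, up to
antisymmetry, the form $\lambda_{ikk}$. They change only the lepton flavor $i$
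and allow decays into a single lepton. The other three change all three lepton
flavors.

\paragraph*{2. }
Following work on $\lambda'\lambda''$ products \cite{SV}, where $\lambda'$ is
the $LQD^c$ coupling, and on an extended gauge model \cite{LP}, Bhattacharyya
and Pal \cite{BP} bounded all 81 products $\lambda\lambda''$. They joined a
$B$-violating and an $L$-violating subdiagram by a neutralino. For superpartner
masses of 1~TeV they estimated
\begin{equation}
|\lambda_{i33}\lambda''_{112}|\lesssim10^{-21},\qquad
|\lambda_{i33}\lambda''_{\rm other}|\lesssim10^{-10}\mbox{--}10^{-12},
\end{equation}
with weaker bounds for $\lambda_{i22}$ and $\lambda_{i11}$. The gap arises
because every $\lambda''$ except $\lambda''_{112}$ was made to act through a
loop, at the cost of two quark Yukawa couplings and two CKM elements.

Later calculations concern three-lepton final states. Faroughy, Prabhu and
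Zheng \cite{FPZ} included hadronic matrix elements and phase space. They found
$|\lambda\lambda''_{112}|\lesssim10^{-10}$ for $\lambda_{132}$ and
$\lambda_{231}$, much weaker than the estimate of Ref.~\cite{BP}, and they
computed vertex loops for the $\lambda''$'s with two heavy indices. Chamoun,
Domingo and Dreiner \cite{CDD} gave the general tree-level matching, including
lepton--chargino mixing. They obtained
$|\lambda_{in2}\lambda''_{112}|<1.6\times10^{-10}$, and bounds of order
$10^{-9}$ and $10^{-8}$ on products of $\lambda_{121}$ or $\lambda_{122}$ with
$\lambda''_{113}$ or $\lambda''_{123}$ and a sbottom mixing factor. They left
loops aside, noting that heuristic loop bounds depend on how the couplings are
defined. The modes with a kaon and three leptons have recently been reanalyzed
in Ref.~\cite{LMZ}. For $\lambda_{ikk}$ with a heavy-flavor $\lambda''$, we
know of no bounds stronger than those of Ref.~\cite{BP}.

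Several of our ingredients are known. The running of $\lambda_{ikk}$ generates
a sneutrino vev, an effect studied in connection with neutrino masses
\cite{dCW,Nardi,ADD}. The decays $n\to K^+\ell^-$ were discussed for
$\lambda'\lambda''$ in Ref.~\cite{Vissani}. It is also known that a
third-generation quark doublet in a $B$-violating operator costs only a factor
$V_{ub}$ \cite{BFP}.

\paragraph*{3. }
{\em Our aim} is to replace the estimates for all 54 products
$\lambda_{ikk}\lambda''_{ajl}$ by calculated amplitudes, and to show that the
bounds then become much stronger. The largest gain comes from joining the two
subdiagrams by a chargino. We make two assumptions.
\begin{itemize}
\item[(i)] At $\Lambda=2\times10^{16}$~GeV, $R$-parity is broken only by one
$\lambda\equiv\lambda_{ikk}$ and one $\lambda''$ in the mass basis, and by their
soft trilinear partners. The partner of $\lambda$ has the same $A$-parameter as
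the charged leptons. The MSSM holds below $\Lambda$.
\item[(ii)] At the scale $M$, the sfermions, the gauginos and the heavy Higgs
doublet have the common flavor-blind mass $M$. The $A$-parameters of the
couplings in $W_0+W'$ vanish there, and $\mu=\sigma M$ with $\sigma=\pm1$.
\end{itemize}
Assumption (ii) is a definite version of the spectrum of Ref.~\cite{BP}. An
assumption like (i) is needed because the $L$-violating self-energy diverges, so
that one must say at which scale its counterterm vanishes. We discuss a lower
$\Lambda$ in paragraph~7.

We work at leading logarithmic order in $\Lambda/M$ for the $L$-violating
mixing, and we neglect the squares of the $b$ and $\tau$ Yukawa couplings in the
running. At each loop order we keep the leading power of $v/M$. The bounds refer
to $\lambda$ and $\lambda''$ at the scale $M$, and both are taken real.

All fermions are left-handed two-component spinors \cite{DHM}. Quark colors are
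contracted with $\epsilon_{\alpha\beta\gamma}$, in the order of the indices of
$\lambda''$. External momenta are set to zero. For a loop momentum $k$ we write
$x=-k^2$ and $\int_k=\int_0^\infty x\,dx/16\pi^2$. Exchange of a scalar of mass
$m$ with ${\cal L}=-\phi J-\phi^*K$ then gives $JK/(x+m^2)$. We shall also use
\begin{equation}
(\psi_1\psi_2)(\psi_3\psi_4)+(\psi_2\psi_3)(\psi_1\psi_4)
+(\psi_3\psi_1)(\psi_2\psi_4)=0\,.
\label{fierz}
\end{equation}

\paragraph*{4. }
We begin with the $B$-violating subdiagram, which couples three quarks to a
gaugino or a higgsino. There are four cases.

\subparagraph{Case a)}
The bino coupling $-\sqrt2g'Y\tilde q^*(q\tilde B)$ and the exchange of the
three squarks give
\begin{equation}
{\cal L}=\sqrt2g'\lambda''_{ajl}\Big[
-\tfrac23P_a\,(d^c_jd^c_l)(u^c_a\tilde B)
+\tfrac13P_j\,(d^c_lu^c_a)(d^c_j\tilde B)
+\tfrac13P_l\,(u^c_ad^c_j)(d^c_l\tilde B)\Big],
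\label{bino}
\end{equation}
where the $P$'s are squark propagators. For $\lambda''_{112}$ all three quarks
are light. With $P=1/M^2$ and Eq.~(\ref{fierz}),
\begin{equation}
{\cal L}=-\frac{\sqrt2g'\lambda''_{112}}{M^2}\,(d^cs^c)(u^c\tilde B)\,.
\label{Ba}
\end{equation}

\subparagraph{Case b)}
For $\lambda''_{113}$ and $\lambda''_{123}$, the exchanged squark can carry the
heavy flavor. A squark $\tilde d^c_l$ couples to $u\tilde H_d^-$ through $W_0$.
It also mixes with the left-handed squark through the mass term
$-\mu f_d^lv_u\tilde d_l\tilde d_l^c$, and that squark couples to $u\tilde W^-$.
The sum is the vertex
\begin{equation}
f_d^lV^*_{ul}\,\tilde d^c_l\,(u\chi)\,,\qquad
\chi=\tilde H_d^--\frac{g\mu v_u}{x+M^2}\,\tilde W^-\,.
\label{chi}
\end{equation}
Sbottom exchange at $x=0$ therefore gives
\begin{equation}
{\cal L}=-\frac{\lambda''_{1j3}f_d^3V^*_{ub}}{M^2}\,(u^cd^c_j)^\dagger(u\chi)\,.
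\label{Bb}
\end{equation}

\subparagraph{Case c)}
For $\lambda''_{212}$ and $\lambda''_{312}$, exchange of $\tilde c^c$ or
$\tilde t^c$ gives in the same way
\begin{equation}
{\cal L}=-\frac{\lambda''_{a12}f_u^aV_{ad}}{M^2}\,(d^cs^c)^\dagger(d\tilde H_u^+)\,.
\label{Bc}
\end{equation}
The wino term is of higher order in $v/M$ once the chargino mixes into a lepton.

\subparagraph{Case d)}
Cases (b) and (c) produce a charged lepton of flavor $i$, so they are closed for
$i=3$. However, $\lambda''_{113}$ and $\lambda''_{123}$ also generate
$\lambda''_{112}$, because the mass basis of the $D^c$ fields rotates with the
scale $Q$.

Let $t=\ln(Q/M)$, $f_t=f_u^3$, and let $Y_{u,d}$ be the Yukawa matrices. The
anomalous dimension of $D^c$ is diagonal in the running mass basis, whereas
$16\pi^2\,d(Y_d^\dagger Y_d)/dt$ contains the off-diagonal term
$2Y_d^\dagger Y_uY_u^\dagger Y_d$ \cite{MV}. First-order perturbation theory
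gives the rate at which $b^c$ rotates into $d^c_r$:
\begin{equation}
\frac{d\varphi_r}{dt}=\frac{2f_t^2}{16\pi^2}\,\frac{m_{d_r}}{m_b}\,|V_{tr}|\,.
\label{rotrate}
\end{equation}
Both $m_{d_r}/m_b$ and $V_{tr}$ scale as $\rho=\exp(-\int_0^t f_t^2dt/16\pi^2)$,
so Eq.~(\ref{rotrate}) is a total derivative. Below $M$ the standard model
running applies, with $2$ replaced by $-3$. Hence
\begin{equation}
\varphi_r=\frac{m_{d_r}}{m_b}|V_{tr}|
\left[1-\rho^2(\Lambda)-\frac{3f_t^2}{32\pi^2}\ln\frac{M^2}{m_t^2}\right].
\label{rot}
\end{equation}
The induced $|\lambda''_{112}|$ is $\varphi_2|\lambda''_{113}|$ or
$\varphi_1|\lambda''_{123}|$.

\paragraph*{5. }
We turn to the $L$-violating subdiagram. The superpotential is not renormalized,
so the combination of $H_d$ and $L_i$ that couples to $H_u$ is at every scale the
one that couples to $QD^c$. We call this combination $H_d$. In this basis neither
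$L_i\cdot H_u$ nor $L_i\cdot Q\,D^c$ appears in the superpotential. All the
induced mixing lies in the soft terms
\begin{equation}
V_{\rm soft}\supset m_i^2\,\tilde L_i^\dagger H_d+b_i\,H_u\cdot\tilde L_i
+a_if_d^j\,\tilde L_i\cdot\tilde Q_j\,\tilde d^c_j+{\rm h.c.}
\end{equation}

The general one-loop equations \cite{MV} give $16\pi^2dm_i^2/dt$ the source
\[
\lambda f_e^k\big[m_{H_d}^2+m_{L_i}^2+2(m_{L_k}^2+m_{E_k}^2+A^2)\big].
\]
Our basis rotates at the rate $\lambda f_e^k/16\pi^2$, which adds
$\lambda f_e^k(m_{L_i}^2-m_{H_d}^2)$. In the equations for $b_i$ and $a_i$, the
rotation cancels the off-diagonal anomalous dimension. Thus $a_i=b_i/\mu$, and
\begin{equation}
8\pi^2\frac{dm_i^2}{dt}=\lambda f_e^k\,(\Sigma+A^2)\,,\qquad
8\pi^2\frac{d}{dt}\frac{b_i}{\mu}=\lambda f_e^kA\,,\qquad
\Sigma=m_{L_i}^2+m_{L_k}^2+m_{E_k}^2\,.
\label{rge}
\end{equation}
With constant coefficients, these reproduce the misalignment found in
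Ref.~\cite{Nardi}.

Let $z_\alpha=g_\alpha^2(t)/g_\alpha^2(0)=(1-\beta_\alpha g_\alpha^2(0)\,t/8\pi^2)^{-1}$,
with $\beta_\alpha=(11,1,-3)$ for $(g',g,g_s)$. The one-loop gauge running of the
quantities in Eq.~(\ref{rge}) is
\begin{gather}
w\equiv\frac{\lambda f_e^k(t)}{\lambda f_e^k(0)}=z_2^{-3}z_1^{-3/11},\qquad
\frac AM=3(z_2-1)+\tfrac3{11}(z_1-1)\,,\nonumber\\
\frac{\Sigma}{M^2}=3-3(z_2^2-1)-\tfrac3{11}(z_1^2-1)\,.
\end{gather}
With $\kappa=\lambda f_e^k/16\pi^2$ and $T=\ln(\Lambda/M)$, we obtain at the
scale $M$
\begin{equation}
p\equiv-\frac{m_i^2}{M^2}=2\kappa\int_0^T\!dt\,w\,\frac{\Sigma+A^2}{M^2}\,,\qquad
q\equiv\frac{b_i}{M^2}=-2\sigma\kappa\int_0^T\!dt\,w\,\frac AM\,.
\label{pq}
\end{equation}

Put $\bar H_u=(H_u^{0*},-H_u^{+*})$. The light and heavy Higgs doublets are
$c_\beta H_d+s_\beta\bar H_u$ and $-s_\beta H_d+c_\beta\bar H_u$. The mixing term
$-M^2\tilde L_i^\dagger(pH_d+q\bar H_u)$ couples the slepton to them with the
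strengths
\begin{equation}
\theta=pc_\beta+qs_\beta\,,\qquad\theta'=-ps_\beta+qc_\beta\,.
\end{equation}
The sneutrino vev is therefore $v_i=v\theta$. It produces the mass terms
\begin{equation}
-{\cal L}\supset-\frac{g'v_i}{\sqrt2}\,\nu_i\tilde B+gv_i\,\ell_i\tilde W^+
-f_e^iv_i\,\tilde H_d^-\ell_i^c\,,
\end{equation}
in addition to $\frac12M\tilde B\tilde B+M\tilde W^+\tilde W^-
+\mu\tilde H_u^+\tilde H_d^-+gv_u\tilde H_u^+\tilde W^-+gv_d\tilde H_d^-\tilde W^+$.
The equations of motion of the heavy fermions give
\begin{equation}
\tilde B=\frac{g'v_i}{\sqrt2M}\,\nu_i\,,\quad
\tilde W^-=-\frac{gv_i}{M}\,\ell_i\,,\quad
\tilde H_d^-=\frac{g^2v_uv_i}{M\mu}\,\ell_i\,,\quad
\tilde H_u^+=\frac{f_e^iv_i}{\mu}\,\ell^c_i\,.
\label{mix}
\end{equation}
In particular $\chi=\epsilon_0\ell_i$, with $\epsilon_0=2\sigma g^2v_uv_i/M^2$.
The higgsino and wino terms add.

Inserting Eq.~(\ref{mix}) into Eqs.~(\ref{Ba}), (\ref{Bb}) and (\ref{Bc}), we find
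three operators with the following coefficients, up to phases:
\begin{align}
(d^cs^c)(u^c\nu_i):&\quad C_0=g'^2\lambda''v_i/M^3\,,\label{C0}\\
(u^cd_j^c)^\dagger(u\ell_i):&\quad C_+=\lambda''f_d^3V_{ub}\,(\epsilon_0+\epsilon_1)/M^2\,,\label{Cp}\\
(d^cs^c)^\dagger(d\ell_i^c):&\quad C_-=\lambda''f_u^aV_{ad}\,f_e^iv_i/M^3\,.\label{Cm}
\end{align}
The term $\epsilon_1$ is a loop contribution, which we calculate next.

\paragraph*{6. }
Two one-loop amplitudes at the scale $M$ are needed. Both are ultraviolet finite.
They contain the mixed propagators of $\tilde L_i$ with $\bar H_u$ and $H_d$,
\begin{equation}
\Delta_u=\frac{M^2}{x+M^2}\left[\frac{\theta s_\beta}{x}+\frac{\theta'c_\beta}{x+M^2}\right],\qquad
\Delta_d=\frac{M^2}{x+M^2}\left[\frac{\theta c_\beta}{x}-\frac{\theta's_\beta}{x+M^2}\right].
\end{equation}
Their moments $M^{2n-2}\int_0^\infty x\,dx\,\Delta_{u,d}/(x+M^2)^n$ are
\begin{equation}
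U_n=\frac{\theta s_\beta}{n}+\frac{\theta'c_\beta}{n(n+1)}\,,\qquad
D_n=\frac{\theta c_\beta}{n}-\frac{\theta's_\beta}{n(n+1)}\,.
\end{equation}

One step is common to both amplitudes. Suppose that two fermions $\psi_{1,2}$ of
Eq.~(\ref{bino}) turn into $\eta_{1,2}^\dagger$ through the vertices
$-(\psi_n^\dagger\eta_n^\dagger)\phi_n$. Then
$\psi_n=k_{n\mu}\sigma^\mu\eta_n^\dagger\,\phi_n/(k^2-m_n^2)$ with $k_2=-k_1$.
Only the spin-zero part of the pair survives the angular average, and
\begin{equation}
(\psi_1\psi_2)\to-(\eta_1^\dagger\eta_2^\dagger)
\int_k\frac{x\,\langle\phi_1\phi_2\rangle}{(x+m_1^2)(x+m_2^2)}\,.
\label{pair}
\end{equation}
Take the pair to be $(u_a^cd_j^c)$ or $(d_l^c\tilde B)$. The first two terms of
Eq.~(\ref{bino}) then carry the loop momentum, and by Eq.~(\ref{fierz}) each
projects onto the third structure with a factor $-\frac12$. The bracket in
Eq.~(\ref{bino}) thus supplies the following factor under the integral:
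\begin{equation}
F(x)=\frac1{3M^2}+\frac1{6(x+M^2)}\,.
\end{equation}

\subparagraph{Case a)}
Since $\epsilon_0$ is of order $v^2/M^2$, a loop with no vev can compete with it.
Such loops generate the dimension-six operator
$\lambda''f_d^3V_{ub}^*\,\epsilon_1(u^cd_j^c)^\dagger(L_i\cdot Q)/M^2$, where $Q$
is the doublet containing $u$. The lepton emits a slepton and a gaugino. The
gaugino can end in three places.

First, it can end on an $H_u^\dagger\tilde H_u$ vertex. Exchange of a gaugino
between sources $S_1$ and $S_2$ gives $M\langle S_1S_2\rangle/(x+M^2)$. Here
$\langle H_u^{*\alpha}\tilde L_i^{*\beta}\rangle=-\epsilon^{\alpha\beta}\Delta_u$,
and the group factors are $-\frac34$ for SU(2) and $-\frac14$ for U(1). The result
is a mass term $\tilde H_u\cdot L_i$, which shifts $\tilde H_d$ in Eq.~(\ref{Bb})
by $\epsilon_{11}L_i$, with
\begin{equation}
\epsilon_{11}=\left(\tfrac32g^2+\tfrac12g'^2\right)\frac M\mu\int_k\frac{\Delta_u}{x+M^2}\,.
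\end{equation}
The corresponding kinetic mixing with $\tilde H_d$ vanishes at zero momentum.

Second, the gaugino can end on the quark doublet. The loop closes through the
scalar vertex
$f_d^3V_{ub}^*\,\tilde b^c(a_i\tilde L_i-\mu\bar H_u)\cdot\tilde Q$ in the
potential, and the U(1) factor is now $-\frac1{12}$. This gives
\begin{equation}
\epsilon_{12}=\left(\tfrac32g^2+\tfrac16g'^2\right)\int_k\frac{M}{(x+M^2)^2}
\left[\mu\Delta_u-\frac{a_i}{x+M^2}\right].
\end{equation}

Third, a bino can end on one of the three singlet quark lines. This is the
conjugate of Eq.~(\ref{pair}) for the pair $(b^c\tilde B)$, with the sources
$f_d^3V_{ub}^*H_d\cdot Q$ and $-g'\tilde L_i^\dagger L_i/\sqrt2$. It gives
\begin{equation}
\epsilon_{13}=g'^2M^2\int_k\frac{F\,\Delta_d}{x+M^2}\,.
\end{equation}
The sum of the three contributions is
\begin{equation}
16\pi^2\epsilon_1=\sigma\left(\tfrac32g^2+\tfrac12g'^2\right)U_1
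+\sigma\left(\tfrac32g^2+\tfrac16g'^2\right)\left(U_2-\tfrac q2\right)
+g'^2\left(\tfrac13D_1+\tfrac16D_2\right).
\label{eps1}
\end{equation}

\subparagraph{Case b)}
For a charm or top $\lambda''$ to give $p\to K^+\nu$, a loop must turn $u_a^c$
into a light $d_r^\dagger$ and $d_j^c$ into $u^\dagger$. We write the coefficient
of the operator $(d_r^\dagger u^\dagger)(d_l^c\nu_i)$ as
\begin{equation}
C_1=\frac{g'^2\lambda''_{ajl}v_i}{M^3}\,
\frac{m_{u_a}m_{d_j}}{16\pi^2v^2}\,V^*_{ar}V_{uj}\,(I_1+I_2)\,.
\label{C1}
\end{equation}
The loop consists of two colored lines leaving the $\lambda''$ vertex and a
colorless charged line that joins them. The neutrino leaves either a colored line,
which gives $I_1$, or the colorless line, which gives $I_2$. The graph with three
squarks at the $B$-violating vertex vanishes by assumption (ii). Graphs with
$\nu_i^\dagger$ in place of $\nu_i$ have a different final state and can only
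increase the rate.

For $I_1$ we apply Eq.~(\ref{pair}) to $(u_a^cd_j^c)$. In the Feynman gauge,
\[
\langle H_u^{+*}H_d^{-*}\rangle=-s_\beta c_\beta\left[\frac1{x+M_W^2}-\frac1{x+M^2}\right].
\]
Exchange of a $W$ with two quark mass insertions replaces $x$ by $x+4M_W^2$ in the
numerator of the Goldstone term. This is also the numerator obtained from
$\bar\sigma^\mu\sigma^\nu(g_{\mu\nu}-k_\mu k_\nu/M_W^2)$ in the unitary gauge.
Therefore
\begin{align}
I_1&=\int_0^\infty\frac{x\,dx\,M^2F(x)}{(x+m_{u_a}^2)(x+m_{d_j}^2)}
\left[\frac{x+4M_W^2}{x+M_W^2}-\frac{x}{x+M^2}\right]\nonumber\\
&\simeq\frac12\left[\ln\frac{M^2}{m^2}
+\frac{3M_W^2}{m^2-M_W^2}\ln\frac{m^2}{M_W^2}-\frac13\right].
\label{I1}
\end{align}
Here $m$ is the larger of the two quark masses, and the smaller is neglected. The
second line follows by splitting the integral at a point $X$ with
$m^2,M_W^2\ll X\ll M^2$; the upper part is $\frac12\ln(M^2/X)-\frac16$. The
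constant term of $F$ corresponds to the vertex graphs of Refs.~\cite{BP,FPZ}, and
the other term to boxes.

For $I_2$, one colored line is a quark that emits a charged scalar, and the other
is a squark that emits a chargino. A $W$ in place of the scalar costs $M_W^2/M^2$.
Let the squark be $\tilde d_j^c$, and let the higgsino have a source
$-(\tilde H_d^-S)$. Then
$\tilde H_d^{-\dagger}=-k_\mu\bar\sigma^\mu S/(k^2-M^2)$. Using
$(\psi_1\sigma^\mu\psi_2^\dagger)(\psi_3^\dagger\bar\sigma_\mu\psi_4)
=-2(\psi_1\psi_4)(\psi_2^\dagger\psi_3^\dagger)$, the box becomes
\begin{equation}
{\cal L}=-\tfrac12\lambda''f_u^af_d^jV^*_{ar}V_{uj}\,(d_r^\dagger u^\dagger)
\int_k\frac{\langle H_u^{+*}(d_l^cS)\rangle}{(x+M^2)^2}\,.
\label{box}
\end{equation}

There are two sources. The first is
$S=-H_d^{-*}(g'\tilde B+g\tilde W^0)/\sqrt2$, with the gauginos mixing into
$\nu_i$. It cancels against the mirror box with $\tilde u_a^c$ and $\tilde H_u^+$,
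because the two higgsinos have opposite gauge charges and the squarks are
degenerate.

The second comes from the vertex $-g\tilde\ell_i^*(\nu_i\tilde W^-)$, which has no
mirror image. The wino reaches the squark through the off-diagonal element
$g(Mv_d+\mu v_u)$ of the squared chargino mass matrix, or through the second term
of $\chi$ in Eq.~(\ref{chi}). Together these act as
\[
S=-\frac{g^2(Mv_d+2\mu v_u)}{x+M^2}\,\tilde\ell_i^*\nu_i\,.
\]
Since $\langle H_u^{+*}\tilde\ell_i^*\rangle=-\Delta_u$, Eq.~(\ref{box}) gives
\begin{equation}
I_2=-\frac{g^2}{2g'^2}\,\frac{c_\beta+2\sigma s_\beta}{s_\beta c_\beta}\,\frac{U_3}{\theta}\,.
\label{I2}
\end{equation}

For $\lambda''_{a13}$ we take $(j,l,r)=(3,1,2)$, and for $\lambda''_{a23}$ we take
$(3,2,1)$. For $\lambda''_{a12}$ the main term is $(2,1,2)$. The term $(1,2,1)$
changes the decay amplitude by at most 15\%, and we take it to interfere
destructively.

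\paragraph*{7. }
We can now obtain the bounds. An operator with coefficient $C$ gives the width
\begin{equation}
\Gamma(N\to\Pi\,\ell)=\frac{m_N}{32\pi}\left(1-\frac{m_\Pi^2}{m_N^2}\right)^2|\eta\,{\cal W}\,C|^2
\end{equation}
when the lepton mass is neglected \cite{CDD}. The form factors ${\cal W}$ are the
lattice values of Ref.~\cite{Aoki} at 2~GeV, with isospin used for the neutron.
The QCD running from $M$ to 2~GeV gives
\[
\eta=(0.108/0.0885)^{2/7}(0.224/0.108)^{6/23}(0.30/0.224)^{6/25}=1.37\,.
\]
Table~\ref{t:in} converts the lifetime limits \cite{SK,Frejus} into limits on $C$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline
Mode&Quark operator&$|{\cal W}|$ (GeV$^2$)&Lifetime limit (y)&Limit on $|C|$ (GeV$^{-2}$)\\
\hline
$p\to K^+\nu$&$(ds)_Ru_R$&0.098&$5.9\times10^{33}$&\e{2.0}{31}\\
$p\to K^+\nu$&$(us)_Ld_R$&0.049&$5.9\times10^{33}$&\e{4.0}{31}\\
$p\to K^+\nu$&$(ud)_Ls_R$&0.134&$5.9\times10^{33}$&\e{1.5}{31}\\
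$p\to\pi^0e^+$&$(ud)_Ru_L$&0.131&$2.4\times10^{34}$&\e{5.5}{32}\\
$p\to\pi^0\mu^+$&$(ud)_Ru_L$&0.131&$1.6\times10^{34}$&\e{6.7}{32}\\
$p\to K^0e^+$&$(us)_Ru_L$&0.103&$1.0\times10^{33}$&\e{4.7}{31}\\
$p\to K^0\mu^+$&$(us)_Ru_L$&0.103&$3.6\times10^{33}$&\e{2.5}{31}\\
$n\to K^+e^-$&$(ds)_Rd_L$&0.103&$3.2\times10^{31}$&\e{2.6}{30}\\
$n\to K^+\mu^-$&$(ds)_Rd_L$&0.103&$5.7\times10^{31}$&\e{1.9}{30}\\
\hline
\end{tabular}
\end{center}
\caption{\small\sf Form factors, 90\% C.L. partial lifetime limits, and the
resulting limits on the operator coefficients at 1~TeV.}\label{t:in}
\end{table}

For comparison with earlier work we set $M=1$~TeV. We choose $\tan\beta=10$ and
$\sigma=-1$, the sign for which the two terms in $\theta$ add. At the scale $M$ we
use $(g'^2,g^2,g_s^2)=(0.13,0.41,1.11)$ and the running masses \cite{XZZ}
\begin{gather*}
(m_t,m_b,m_c,m_s,m_d)=(151,\ 2.43,\ 0.53,\ 0.047,\ 0.0025)\ {\rm GeV},\\
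(m_\tau,m_\mu,m_e)=(1777,\ 104.6,\ 0.495)\ {\rm MeV}.
\end{gather*}
The CKM moduli are $V_{us}=V_{cd}=0.225$, $V_{ud}=V_{cs}=0.974$, $V_{ub}=0.0037$,
$V_{td}=0.0086$ and $V_{ts}=0.041$.

The integrands in Eq.~(\ref{pq}) vary slowly. At five equally spaced points from
$0$ to $T=30.6$ they are $(3,\,2.278,\,1.672,\,1.160,\,0.705)$ and
$(0,\,0.143,\,0.260,\,0.354,\,0.433)$. Simpson's rule and the formulas above give
\begin{gather}
(p,\,q,\,\theta,\,\theta')=(106,\ 15.0,\ 25.5,\ -104)\,\kappa\,,\nonumber\\
(U_1,\,U_2,\,U_3,\,D_1,\,D_2)=(20.2,\ 11.0,\ 7.6,\ 54.4,\ 18.5)\,\kappa\,,\\
\epsilon_0=-0.63\,\kappa\,,\qquad\epsilon_1=-0.083\,\kappa\,,\qquad I_2=9.0\,.\nonumber
\end{gather}
For $m=163$, $4.2$ and $1.27$~GeV, Eq.~(\ref{I1}) gives $I_1=2.3$, $14.2$ and $19.0$.
We evaluate the masses in the prefactor of Eq.~(\ref{C1}) at $M$, which understates
the part of $I_1$ coming from lower scales. The one-loop equation for $f_t$
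integrates to
\[
\rho^{12}(\Lambda)=1-\frac{12f_t^2(M)}{16\pi^2}\int_0^Tdt\,z_3^{16/9}z_2^{-3}z_1^{-13/99}=0.32\,,
\]
so the bracket in Eq.~(\ref{rot}) is $0.15$. Hence $\varphi_2=1.2\times10^{-4}$ and
$\varphi_1=1.3\times10^{-6}$.

For $k=3$ we have $\kappa=6.5\times10^{-4}\lambda$ and $v_i=2.9\,\lambda$~GeV. In
units of $\lambda\lambda''\,$GeV$^{-2}$, this gives $|C_0|=3.7\times10^{-10}$,
$|C_+|=2.4\times10^{-13}$ and, for $a=3$ and $i=2$, $|C_-|=1.3\times10^{-13}$. For
$k=2$ and $k=1$ every coefficient is smaller by $17.0$ and $3590$ respectively.
Dividing the limits of Table~\ref{t:in} by the coefficients gives Table~\ref{t:out}.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{c||ll|ll|ll}
\hline
&\multicolumn{1}{c}{$\lambda_{133}$}&\multicolumn{1}{c|}{$\lambda_{233}$}
&\multicolumn{1}{c}{$\lambda_{122}$}&\multicolumn{1}{c|}{$\lambda_{232}$}
&\multicolumn{1}{c}{$\lambda_{121}$}&\multicolumn{1}{c}{$\lambda_{131}$}\\
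\hline
$\lambda''_{112}$&\e{5.4}{22}&\e{5.4}{22}&\e{9.1}{21}&\e{9.1}{21}&\e{1.9}{18}&\e{1.9}{18}\\
Ref.~\cite{BP}&\multicolumn{2}{c|}{$10^{-21}$}&\multicolumn{2}{c|}{$10^{-20}$}&\multicolumn{2}{c}{$10^{-17}$}\\
\hline
$\lambda''_{113}$&\e{2.3}{19} b&\e{2.8}{19} b&\e{3.9}{18} b&\e{7.6}{17} d&\e{1.0}{15} b&\e{1.6}{14} d\\
$\lambda''_{123}$&\e{1.9}{18} b&\e{1.0}{18} b&\e{3.3}{17} b&\e{6.8}{15} d&\e{3.7}{15} b&\e{1.4}{12} d\\
$\lambda''_{212}$&\e{4.6}{14} c&\e{1.6}{16} c&\e{7.7}{13} c&\e{6.7}{13} $*$&\e{5.8}{13} c&\e{1.4}{10} $*$\\
$\lambda''_{312}$&\e{4.2}{15} c&\e{1.5}{17} c&\e{7.1}{14} c&\e{1.4}{13}&\e{5.3}{14} c&\e{2.9}{11}\\
$\lambda''_{213}$&\e{4.8}{14}&\e{4.8}{14}&\e{8.1}{13}&\e{8.1}{13}&\e{1.7}{10}&\e{1.7}{10}\\
$\lambda''_{223}$&\e{7.5}{14}&\e{7.5}{14}&\e{1.3}{12}&\e{1.3}{12}&\e{2.7}{10}&\e{2.7}{10}\\
$\lambda''_{313}$&\e{8.1}{15}&\e{8.1}{15}&\e{1.4}{13}&\e{1.4}{13}&\e{2.9}{11}&\e{2.9}{11}\\
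$\lambda''_{323}$&\e{1.4}{14}&\e{1.4}{14}&\e{2.4}{13}&\e{2.4}{13}&\e{5.1}{11}&\e{5.1}{11}\\
Ref.~\cite{BP}&\multicolumn{2}{c|}{$10^{-10}$--$10^{-12}$}&\multicolumn{2}{c|}{$10^{-9}$--$10^{-11}$}&\multicolumn{2}{c}{$10^{-6}$--$10^{-8}$}\\
\hline
\end{tabular}
\end{center}
\caption{\small\sf Upper bounds on $|\lambda\lambda''|$ for $M=-\mu=1$~TeV and
$\tan\beta=10$. The letters refer to the cases of paragraph~4. Case (b) gives
$p\to\pi^0\ell^+$ for $\lambda''_{113}$ and $p\to K^0\ell^+$ for $\lambda''_{123}$,
and case (c) gives $n\to K^+\ell^-$. All other entries come from $p\to K^+\nu$:
through Eq.~(\ref{C0}) in the first row and in case (d), and through Eq.~(\ref{C1})
otherwise. We expect uncertainties of a few tens of percent. The two starred entries
are sensitive to QCD at the charm scale and are only order-of-magnitude
estimates.}\label{t:out}
\end{table}

Each of the 48 entries with a heavy quark index lies below even the strong end of
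the range in Ref.~\cite{BP}, by a factor of about eight or more. Sixteen lie below
it by more than $10^3$. The loop formula of Ref.~\cite{BP} places $\lambda''_{113}$
at the weak end of the range, so in that row the gain is seven to nine orders of
magnitude.

Newer data account for at most a factor of about 15 of these gains. On the other
hand, we include hadronic and phase space factors, omitted in Ref.~\cite{BP}, which
weaken the bounds by a factor of order $100$. In the $\lambda''_{112}$ row this loss
nearly offsets the gain from the data and from the running.

The bounds depend on the assumptions as follows.
\begin{itemize}
\item Apart from logarithms they scale as $M^3$. The exception is case (b), where
$\epsilon_1$ exceeds $\epsilon_0$ above $M\approx3$~TeV and the bounds then grow only
as $M^2$.
\item For $\Lambda=100$~TeV, Eq.~(\ref{pq}) gives $p\approx26\kappa$ and
$q\approx0.4\kappa$. Case (d) then becomes unreliable, and all other entries weaken by
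a factor of nine or ten. The large gains of cases (b) and (c) thus do not depend on
a high cutoff.
\item For $\mu>0$ we have $\theta=-4.4\kappa$, $\epsilon_0+\epsilon_1=-0.12\kappa$ and
$I_2=-18$. The entries weaken by at most a factor of about six, except for the
fourteen charm entries based on Eq.~(\ref{C1}). There $I_1$ and $I_2$ largely cancel,
and we claim no bound for this sign.
\item As with any bound on a single product, cancellations can be arranged, for
instance by tuning $A$ or by adding bilinear terms at $\Lambda$.
\end{itemize}

We obtain no unconditional improvement for the 27 products containing
$\lambda_{123}$, $\lambda_{132}$ or $\lambda_{231}$. With flavor-diagonal sleptons
and massless neutrinos, a symmetry forbids their two-body decays \cite{FPZ}. Our
calculation does cover them if an off-diagonal slepton mass
$(m_L^2)_{nk}=\delta_{nk}M^2$ is present from $\Lambda$ downwards. In
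Eq.~(\ref{rge}) the source of $m_i^2$ is then $\lambda_{ink}f_e^k(m_L^2)_{nk}$, and
$b_i$ has no source. Thus $q=0$ and
$p=2\kappa\delta_{nk}\int_0^Tw\,dt=44\,\kappa\delta_{nk}$, with
$\lambda=\lambda_{ink}$ in $\kappa$. This gives $\theta=4.4\kappa\delta_{nk}$,
$\epsilon_0+\epsilon_1=-0.12\kappa\delta_{nk}$ and $I_2=7.5$. It follows that
\begin{equation}
|\lambda_{ink}\lambda''\delta_{nk}|\lesssim7\times
\big(\mbox{the entry of Table~\ref{t:out} for }\lambda_{ikk}\lambda''\big).
\end{equation}
For $\lambda_{132}\lambda''_{112}$ this is stronger than the three-lepton bounds of
Refs.~\cite{FPZ,CDD} once $|\delta_{32}|\gtrsim10^{-9}$.

\paragraph*{8. }
In summary, under assumptions (i) and (ii) we have calculated a two-body nucleon
decay amplitude for every product $\lambda_{ikk}\lambda''_{ajl}$. Chargino exchange
removes the quark loop for $\lambda''_{113}$, $\lambda''_{123}$, $\lambda''_{212}$
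and $\lambda''_{312}$ whenever the lepton is an electron or a muon. Where a quark
loop remains necessary, we have given it in closed form. The resulting bounds on the
heavy-flavor products are up to nine orders of magnitude stronger than the earlier
ones. Eight of them rest on the 1991 Fr\'ejus limits on $n\to K^+\ell^-$, and a new
search in those channels would improve them directly.

\end{document}
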